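# A short proof of the trace-norm limit from Hartree to Vlasov–Poisson

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lafleche and Saffirio proved that solutions of the Hartree equation stay within $O(\hbar)$, in trace norm, of the Weyl quantization of a smooth Vlasov solution, for interactions up to and including the Coulomb and gravitational ones. We give an elementary proof of their theorem. Its main step, a trace-norm bound on the commutator with the singular potential, follows from the Leibniz rule, the Cauchy–Schwarz inequality and Hardy's inequality. Under the same hypotheses the proof also gives the rate $\hbar^2$.

## 1. Introduction

### Setting

Let $d\in\{2,3\}$ and $\frac d2-2<a\le d-2$. Let $K(x)=\pm|x|^{-a}$, or $K(x)=\pm\ln|x|$ with $a=0$. As in [LS], we work in the semiclassical range $0<\hbar\le1$. The Vlasov and Hartree equations are

$$\partial_tf+\xi\cdot\nabla_xf+E\cdot\nabla_\xi f=0,\qquad E=-\nabla K*\rho_f,\qquad \rho_f=\int f\,d\xi,\tag{V}$$

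$$i\hbar\,\partial_t\gamma=[H,\gamma],\qquad H=-\tfrac{\hbar^2}2\Delta+K*\rho,\qquad\rho(x)=\gamma(x,x).\tag{H}$$

A solution of (V) is constant along a measure-preserving flow of its own field $(\xi,E)$. This covers classical solutions and the weak solutions with bounded density used in [LS].

A solution of (H) has the form $\gamma(t)=U(t)\gamma^{\rm in}U(t)^*$, where $U$ is the unitary propagator of $H(t)$. If $a\le0$, then $K$ grows at infinity, and solutions have locally bounded second spatial moment, so that $K*\rho$ is defined. As in [LS, §1.3.4], the Hartree solution is taken as given, and the moment hypothesis below serves only this purpose.

The Weyl quantization $\gamma_g$ of a function $g(x,\xi)$ is the operator with kernel

$$\gamma_g(x,y)=\check g\Big(\frac{x+y}2,\frac{x-y}\hbar\Big),\qquad \check g(u,v)=\int g(u,\xi)\,e^{iv\cdot\xi}\,d\xi .$$

With $z=(x,\xi)$ and $\langle z\rangle=(1+|z|^2)^{1/2}$, put

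$$\|g\|_{W^{n,p}_k}=\sum_{|\alpha|\le n}\|\langle z\rangle^k\partial^\alpha g\|_{L^p(\mathbb R^{2d})},\qquad H^n_k=W^{n,2}_k .$$

These norms are equivalent to those of [LS]. We write $\|\cdot\|_{\rm tr}$ and $\|\cdot\|_{\rm HS}$ for the trace and Hilbert–Schmidt norms. Outside the appendix, $C$ and the constants in $\lesssim$ depend only on $d$ and $a$.

**Theorem.** *Let $m\in4\mathbb N$ and $\sigma\in2\mathbb N$ satisfy $m>d$ and $\sigma>m+\frac{d(a+1)}{d-a-1}$. Let $f\ge0$ solve (V) with $f^{\rm in}\in W^{\sigma+1,\infty}_m\cap H^{\sigma+1}_\sigma$. Let $\gamma\ge0$ solve (H) with $\gamma^{\rm in}$ of trace class, and with $\operatorname{Tr}((|x|^2-\hbar^2\Delta)\gamma^{\rm in})<\infty$ if $a\le0$. Then*

$$f\in L^\infty_{\rm loc}\big(\mathbb R_+;W^{\sigma+1,\infty}_m\cap H^{\sigma+1}_\sigma\big),\tag{1}$$

*and for $j\in\{2,3\}$ and all $t\ge0$,*

$$\|\gamma(t)-\gamma_{f(t)}\|_{\rm tr}\le\Big(\|\gamma^{\rm in}-\gamma_{f^{\rm in}}\|_{\rm tr}+C_j(t)\,\hbar^{j-1}\Big)e^{\lambda(t)},\tag{2}$$

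*where*

$$\lambda(t)=C\int_0^t\|\nabla_\xi f\|_{H^6_5}\,ds,\qquad C_j(t)=C\int_0^t\|\rho_f\|_{L^1\cap H^{j+2+a-d}}\,\|\nabla_\xi^jf\|_{H^4_4}\,e^{-\lambda(s)}\,ds .$$

The case $j=2$ contains [LS, Theorem 1.1], including its explicit bounds. Indeed, the hypotheses force $m\ge4$ and $\sigma\ge m+2\ge6$. With $\nu=(\frac m2+a+2-d)_+$ we therefore have

$$\lambda(t)\lesssim\int_0^t\|\nabla_\xi f\|_{W^{2,\infty}\cap H^\sigma_\sigma}\,ds,\qquad C_2(t)\lesssim\int_0^t\|\rho_f\|_{L^1\cap H^\nu}\|\nabla^2_\xi f\|_{H^m_m}\,e^{-\lambda(s)}\,ds .$$

These integrals and $C_3$ are finite and continuous in $t$. This follows from (1) and the Cauchy–Schwarz bound $\|\rho_f\|_{L^1\cap H^n}\le C_{d,n}\|f\|_{H^n_4}$.

### Previous work

Weak convergence without a rate, including the Coulomb case, is due to Lions and Paul [LPa] and to Markowich and Mauser [MM]. Trace-norm rates were proved for regular potentials by Benedikter, Porta, Saffirio and Schlein [BPSS]. Saffirio treated $0<a<\frac12$ in [S1] and a restricted class of Coulomb data in [S2]. The general theorem is due to Lafleche and Saffirio [LS].

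Their proof is the simplest I know of. It is the one presented in the survey [LS2], and the 2026 magnetic extension by Chong and You [CY] follows the same strategy. The different argument of [CLS1] gives a Hilbert–Schmidt estimate and requires regularity of $\sqrt{f^{\rm in}}$.

The main difficulty is the bound

$$\sup_w\|[K(\cdot-w),\gamma_f]\|_{\rm tr}=O(\hbar).$$

Its proof in [LS, §3 and §4.1] has four ingredients:

1. a decomposition of $K$ into Gaussians, following [PRSS], combined with a spectral decomposition of $[x,\gamma_f]$ and an optimization over scales and exponents;
2. a quantum kinetic interpolation inequality of Lieb–Thirring type for the density of $|[x,\gamma_f]|$;
3. Boulkhemair's sharpening of the Calderón–Vaillancourt theorem;
4. a weighted Weyl calculus for the moments of $|[x,\gamma_f]|$.

### What is new

Section 2 proves the commutator bound without any of these four ingredients.

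Consider the Coulomb case. The force $|x|^{-2}$ is not locally square integrable, which obstructs a direct Hilbert–Schmidt estimate. However,

$$\Big|\frac1{|x|}-\frac1{|y|}\Big|\le\frac{|x-y|}{|x|\,|y|}.$$

We write $\gamma_f$ as a product of two Hilbert–Schmidt operators *before* commuting it with $K$. After the Leibniz rule, each factor receives one of the weights $1/|x|$, $1/|y|$, and Hardy's inequality controls each weight.

Factoring out $\langle x\rangle^{-2}(1-\hbar^2\Delta)^{-1}$ is a device from [BPSS]. Pointwise kernel bounds for Hilbert–Schmidt norms of commutators appear in [CLS2]. The new step is to share the singularity between the two factors.

The Duhamel argument and the Fourier treatment of the remainder in Section 3 follow [BPSS, LS] and are proved in full. One further term in Taylor's formula gives $j=3$, which improves the rate $\hbar$ that [LS, LS2] expected to be optimal. This cancellation is classical. Hadama and Hong [HH] use it to obtain an $L^2$ rate $\hbar^2$ for small data and short-range potentials.

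Statement (1) is classical kinetic theory. In [LS] it rests on the Lions–Perthame theorem [LPe] and on an extension of its method to other exponents. The appendix proves (1) directly by known methods. No result of [LS] is used anywhere. We do not treat their further results on other Schatten norms, on Hartree–Fock, or on $a>d-2$.

## 2. The commutator estimate

Put $\kappa(x)=|x|^{-(a+1)/2}$.

**Lemma 1.** *For $x,y\neq0$, $w\in\mathbb R^d$ and $\varphi\in H^1(\mathbb R^d)$,*

$$|K(x)-K(y)|\le|x-y|\,\kappa(x)\kappa(y),\qquad\|\kappa(\cdot-w)\varphi\|_{L^2}\lesssim\|\varphi\|_{H^1}.$$

*Proof.* Write $|x|=re^\tau$ and $|y|=re^{-\tau}$. The right side of the first inequality is at least $2r^{-a}|\sinh\tau|$. The left side equals $2r^{-a}|\sinh a\tau|$, or $2|\tau|$ for the logarithm. Since $|a|\le1$, the inequality follows.

For the second, take $w=0$ by translation and note that $\kappa^2\le1+|x|^{1-d}$. For $d=3$, apply Hardy's inequality $\int|x|^{-2}|\varphi|^2\le4\int|\nabla\varphi|^2$. For $d=2$, the identity $\operatorname{div}(x/|x|)=|x|^{-1}$ gives $\int|x|^{-1}|\varphi|^2\le2\int|\varphi||\nabla\varphi|$. ∎

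**Proposition 2.** *For $0<\hbar\le1$ and $w\in\mathbb R^d$,*

$$\|\gamma_g\|_{\rm tr}\lesssim\|g\|_{H^4_4},\tag{3}$$

$$\|[K(\cdot-w),\gamma_g]\|_{\rm tr}\lesssim\hbar\,\|g\|_{H^6_4}.\tag{4}$$

*Proof.* By density, assume that $g$ is a Schwartz function. In this proof $K$ and $\kappa$ denote the translates by $w$. Their products and commutators with integral operators are defined through kernels.

*Two Hilbert–Schmidt bounds.* For a function $b(q,v)$, let $T_b$ be the operator with kernel

$$T_b(x,q)=\hbar^{-d/2}\,b\Big(q,\frac{x-q}\hbar\Big),$$

and put $N(b)=\|\langle v\rangle b\|_{L^2_vH^1_q}$. The substitution $x=q+\hbar v$ gives $\|T_b\|_{\rm HS}=\|b\|_{L^2}$. The same substitution and Lemma 1, applied in $q$ for each fixed $v$, give

$$\begin{aligned}\|T_b\,\kappa\|_{\rm HS}&=\|\kappa(q)\,b\|_{L^2}\lesssim N(b),\\ \|[K,T_b]\,\kappa^{-1}\|_{\rm HS}&\le\hbar\,\big\||v|\,\kappa(q+\hbar v)\,b\big\|_{L^2}\lesssim\hbar\,N(b).\end{aligned}\tag{5}$$

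*Factorization.* Let $G$ be the fundamental solution of $1-\Delta$, so that $\hat G(k)=\langle k\rangle^{-2}$. Then

$$\gamma_g(x,y)=\int\big[(1-\hbar^2\Delta_q)\gamma_g(x,q)\big]\,\hbar^{-d}G\Big(\frac{y-q}\hbar\Big)\,dq .$$

In other words $\gamma_g=T_bT_c^*$, where

$$b(q,v)=\langle q\rangle^2(L\check g)\big(q+\tfrac\hbar2v,v\big),\qquad c(q,v)=\langle q\rangle^{-2}G(v),\qquad L=1-\big(\tfrac\hbar2\nabla_u-\nabla_v\big)^2 .$$

Since $d\le3$, both $\langle q\rangle^{-2}$ and $\hat G$ belong to $H^1$. Hence $\|c\|_{L^2}\le N(c)\lesssim1$.

With $u=q+\frac\hbar2v$ we have $\langle q\rangle\lesssim\langle u\rangle\langle v\rangle$. Plancherel's theorem in $v$ therefore gives

$$\|b\|_{L^2}\lesssim\Big\|\langle x\rangle^2(1-\Delta_\xi)\Big(1-\big(\tfrac\hbar2\nabla_x-i\xi\big)^2\Big)g\Big\|_{L^2}\lesssim\|g\|_{H^4_4}.$$

The extra factor $\langle v\rangle$ and the extra $q$-derivative in $N(b)$ each cost one more derivative of $g$. Hence $N(b)\lesssim\|g\|_{H^6_4}$.

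*Conclusion.* The inequality $\|AB^*\|_{\rm tr}\le\|A\|_{\rm HS}\|B\|_{\rm HS}$ proves (3). For (4), use the Leibniz rule in the form

$$[K,T_bT_c^*]=\big([K,T_b]\kappa^{-1}\big)\big(T_c\kappa\big)^*-\big(T_b\kappa\big)\big([K,T_c]\kappa^{-1}\big)^* .$$

On kernels this is the identity $K(x)-K(y)=(K(x)-K(q))-(K(y)-K(q))$ under the integral in $q$. All four factors are Hilbert–Schmidt by (5), so the integrals converge absolutely for almost every $(x,y)$. Thus

$$\|[K,\gamma_g]\|_{\rm tr}\lesssim\hbar\,N(b)N(c)\lesssim\hbar\,\|g\|_{H^6_4}.\qquad∎$$

## 3. Proof of the theorem

The appendix proves (1), together with $E\in L^\infty_{\rm loc}(\mathbb R_+;W^{\sigma+1,\infty})$. Here we prove (2). Put $V=K*\rho_f$.

**Step 1: the equation for $\gamma_f$.** Fourier transformation of (V) in $\xi$ gives

$$i\hbar\,\partial_t\check f=-\hbar\,\nabla_u\cdot\nabla_v\check f+\hbar\,v\cdot\nabla V(u)\,\check f .$$

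For $u=\frac{x+y}2$ and $v=\frac{x-y}\hbar$ we have $\Delta_x-\Delta_y=2\hbar^{-1}\nabla_u\cdot\nabla_v$. Hence

$$i\hbar\,\partial_t\gamma_f=\big[-\tfrac{\hbar^2}2\Delta+V,\gamma_f\big]-R,\tag{6}$$

where

$$R(x,y)=\Big(V(x)-V(y)-(x-y)\cdot\nabla V\big(\tfrac{x+y}2\big)\Big)\gamma_f(x,y).$$

**Step 2: the remainder.** Let $\phi(s)=V(sx+(1-s)y)$, and expand $\phi(1)$ and $\phi(0)$ about $s=\frac12$. The even terms cancel, so for $j=2,3$,

$$\phi(1)-\phi(0)-\phi'(\tfrac12)=\int_0^1\omega_j(s)\,\phi^{(j)}(s)\,ds,$$

with $\omega_2(s)=\operatorname{sgn}(s-\frac12)\min(s,1-s)$ and $\omega_3=\frac12\omega_2^2$. Since $(x-y)^\alpha\gamma_f(x,y)=(i\hbar)^{|\alpha|}\gamma_{\partial_\xi^\alpha f}(x,y)$, we obtain

$$R(x,y)=(i\hbar)^j\sum_{|\alpha|=j}\frac{j!}{\alpha!}\int_0^1\omega_j(s)\,(\partial^\alpha V)(sx+(1-s)y)\,\gamma_{\partial^\alpha_\xi f}(x,y)\,ds .$$

Write $\partial^\alpha V$ as a Fourier integral. Multiplying a kernel by $e^{isk\cdot x}e^{i(1-s)k\cdot y}$ composes the operator with two unitaries, which preserves the trace norm. By (3),

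$$\|R\|_{\rm tr}\lesssim\hbar^j\,\|\widehat{\nabla^jV}\|_{L^1}\,\|\nabla_\xi^jf\|_{H^4_4}.$$

Now $|\widehat{\nabla^jV}(k)|\lesssim|k|^{j+a-d}|\hat\rho_f(k)|$. On $|k|\le1$, use $|\hat\rho_f|\le\|\rho_f\|_{L^1}$ and $j+a>0$. On $|k|>1$, use Cauchy–Schwarz and the square integrability of $|k|^{-2}$ there. This yields

$$\|R\|_{\rm tr}\lesssim\hbar^j\,r_j,\qquad r_j:=\|\rho_f\|_{L^1\cap H^{j+2+a-d}}\,\|\nabla_\xi^jf\|_{H^4_4}.\tag{7}$$

**Step 3: Duhamel's formula.** By (6),

$$i\hbar\,\partial_t(U^*\gamma_fU)=U^*\big([K*(\rho_f-\rho),\gamma_f]-R\big)U\tag{8}$$

in the weak sense.

To justify the product rule, let $\mathcal X=\{\psi:\langle x\rangle\psi\in H^2\}$. The function $\langle x\rangle^{-1}(K*\rho)$ is bounded in $L^2+L^\infty$, locally in time, and $H^2\subset L^\infty$. So $H(t):\mathcal X\to L^2$ is locally bounded, and $U(t)\psi$ is locally Lipschitz in $\mathcal X^*$ for each $\psi\in L^2$. By (1) and (V), $f$ is locally Lipschitz in $H^4_4$. For fixed $\hbar$, Plancherel's theorem then shows that the self-adjoint operator $\gamma_f$ is locally Lipschitz as a Hilbert–Schmidt map $L^2\to\mathcal X$. Hence $\langle U\psi_1,\gamma_fU\psi_2\rangle$ is locally Lipschitz and can be differentiated term by term.

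Let $D(t)=\|\gamma-\gamma_f\|_{\rm tr}=\|\gamma^{\rm in}-U^*\gamma_fU\|_{\rm tr}$, which is locally bounded by (3). Integrating (8) gives

$$D(t)\le D(0)+\frac1\hbar\int_0^t\Big(\|\rho-\rho_f\|_{L^1}\sup_w\|[K(\cdot-w),\gamma_f]\|_{\rm tr}+\|R\|_{\rm tr}\Big)ds.\tag{9}$$

**Step 4: Grönwall's lemma.** The density of $\gamma_f$ is $\check f(x,0)=\rho_f(x)$. Testing $\gamma-\gamma_f$ against bounded multiplication operators therefore gives $\|\rho-\rho_f\|_{L^1}\le D$.

Next, $\operatorname{div}_\xi(\xi\langle z\rangle^8)\ge d\,\langle z\rangle^8$. Integration by parts and Cauchy–Schwarz give $\|\langle z\rangle^4g\|_{L^2}\le\frac2d\|\langle z\rangle^5\nabla_\xi g\|_{L^2}$. Applying this to $g=\partial^\alpha f$ for $|\alpha|\le6$ shows that $\|f\|_{H^6_4}\lesssim\|\nabla_\xi f\|_{H^6_5}$.

Inserting these two facts, (4) and (7) into (9), we find

$$D(t)\le D(0)+C\int_0^t\Big(\|\nabla_\xi f\|_{H^6_5}\,D+\hbar^{j-1}r_j\Big)ds .$$

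Grönwall's lemma gives (2). ∎

## Appendix. Regularity of the Vlasov solution

We prove (1), using only $m\ge4$ and $\sigma\ge6$. Step 1 is a version of the Pfaffelmoser–Schaeffer argument [Pf, Sc] with non-optimized exponents. Step 2 is the usual logarithmic estimate, as in [G] and [LS, Appendix A].

Fix $T>0$. Constants may now depend on $T$, $m$, $\sigma$ and $f^{\rm in}$. By Cauchy–Schwarz, $\langle z\rangle^2f^{\rm in}\in L^1$.

First replace $|x|$ by $(|x|^2+\varepsilon^2)^{1/2}$ in $K$. For a bounded Lipschitz force kernel, (V) has a global solution transported by its characteristic flow [D]. Here all spatial derivatives of $E$ are bounded, so the quantities below are finite. We bound them independently of $\varepsilon$. For this we use that $|\nabla^jK|\lesssim|x|^{-a-j}$ uniformly in $\varepsilon$ for $j\ge1$, and also for $j=0$ if $a>0$.

### Step 1: the density is bounded

Let

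$$P(t)=1+\sup\int_0^t|E(s,X(s))|\,ds,$$

where the supremum is over all characteristics $(X,\Xi)$. Then $f\lesssim1$ everywhere, and $f(t,x,\xi)\lesssim|\xi|^{-m}$ for $|\xi|\ge2P(t)$. Since $m>d$,

$$\int_{|\xi|\ge2P(t)}f\,d\xi\lesssim1,\qquad\rho_f\lesssim P(t)^d.\tag{10}$$

It suffices to bound $P(T)$.

*The case $a\le0$.* Here $|\nabla K|\lesssim1+|x|^{-1}$. Splitting the convolution at radius $1/P$ and using conservation of mass gives $\|E\|_\infty\lesssim P$. Grönwall's lemma bounds $P$.

*The case $a>0$.* Here $d=3$, $K\in L^{5/2}+L^\infty$ and $|\nabla K|\lesssim1+|x|^{-2}$. Put $\mathcal E=\iint|\xi|^2f$. Optimizing $\rho_f\lesssim M^3+M^{-2}\int|\xi|^2f\,d\xi$ in $M$ gives $\|\rho_f\|_{5/3}\lesssim\mathcal E^{3/5}$. Conservation of energy then gives

$$\mathcal E\lesssim1+\|K*\rho_f\|_\infty\lesssim1+\mathcal E^{3/5}.$$

So $\mathcal E$ and $\|\rho_f\|_{5/3}$ are bounded. Splitting at radius $M^{-5/3}$ and using Hölder's inequality on the outer part, we obtain

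$$0\le\mu\le\rho_f,\quad\mu\lesssim M^3\quad\Longrightarrow\quad\big\||x|^{-2}*\mu\big\|_\infty\lesssim M^{4/3}.\tag{11}$$

Write $P=P(T)$, $p=P^{2/3}$ and $r=P^{-13/6}$. By (10) and (11), $\|E\|_\infty\lesssim P^{4/3}$. We can thus divide $[0,T]$ into $O(P^{2/3})$ intervals, on each of which every velocity changes by at most $p/4$.

Fix such an interval $I=[t_0,t_1]$ and a characteristic $(X_*,\Xi_*)$. Label all characteristics by their value $z=(x,\xi)$ at time $t_0$. Then

$$\int_I|E(s,X_*(s))|\,ds\lesssim|I|+\int_I\int\frac{f(t_0,z)}{|X(s)-X_*(s)|^2}\,dz\,ds .$$

Cover the domain of integration by three sets.

* **The set where $|\xi|\le p$, or $|\xi-\Xi_*(t_0)|\le p$, or $|\Xi(s)|\ge2P$.** At time $s$ these velocities lie in two balls of radius $2p$ or in the tail estimated in (10). Their spatial density is $\lesssim p^3$. By (11), the contribution is $\lesssim p^{4/3}|I|=P^{8/9}|I|$.

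* **The set where $|\Xi(s)|<2P$ and $|X(s)-X_*(s)|\le r$.** Since $f$ is bounded and the flow preserves measure, the contribution is $\lesssim rP^3|I|=P^{5/6}|I|$.

* **The rest.** The component of $X-X_*$ in the direction of $\xi-\Xi_*(t_0)$ increases at rate at least $p/2$. For each $z$, the time integral is therefore at most $\frac2p\int_{\mathbb R}\max(r,|y|)^{-2}dy=\frac8{pr}$. The set $\{|\xi|>p\}$ has mass at most $\mathcal E/p^2$. The contribution is $\lesssim(rp^3)^{-1}=P^{1/6}$.

Sum over the intervals and take the supremum over $(X_*,\Xi_*)$. This gives $P\lesssim P^{8/9}+P^{5/6}$, so $P\lesssim1$.

In both cases $\rho_f$, and hence $E$, is bounded on $[0,T]\times\mathbb R^d$.

### Step 2: derivatives

Put $Y_n=1+\|f\|_{W^{n,\infty}_m}$ for $1\le n\le\sigma+1$. Since $m>d$, we have $\|\nabla^n\rho_f\|_\infty\lesssim Y_n$.

Cut $\nabla K$ smoothly at a radius $\delta\le1$. In the inner part of the convolution, put the derivatives on $\rho_f$. In the outer part, put them on the kernel. Since $a+2\le d$, the choices $\delta=1$ and $\delta=1/Y_1$ give respectively

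$$\|\nabla^nE\|_\infty\lesssim Y_n,\qquad\|\nabla E\|_\infty\lesssim1+\ln Y_1.\tag{12}$$

Differentiate (V), multiply by $\langle z\rangle^k$, and integrate along the measure-preserving flow. Since $|(\xi\cdot\nabla_x+E\cdot\nabla_\xi)\langle z\rangle^k|\lesssim\langle z\rangle^k$, we obtain, for $(q,k)=(\infty,m)$ or $(2,\sigma)$,

$$\|f(t)\|_{W^{n,q}_k}\lesssim1+\int_0^t\sum_{j=1}^n\big(1+\|\nabla^jE\|_\infty\big)\|f\|_{W^{n+1-j,q}_k}\,ds.\tag{13}$$

Take first $q=\infty$. For $n=1$, (12) and (13) give $Y_1\lesssim1+\int_0^tY_1(1+\ln Y_1)$, so $Y_1$ is bounded. For $n\ge2$, once $Y_1,\dots,Y_{n-1}$ are bounded, they give $Y_n\lesssim1+\int_0^tY_n$. By induction all the $Y_n$ are bounded, and so is $\|E\|_{W^{\sigma+1,\infty}}$.

For $q=2$, (13) is now a linear Grönwall inequality with bounded coefficients. It bounds $\|f\|_{H^{\sigma+1}_\sigma}$.

### Step 3: the limit $\varepsilon\to0$ and uniqueness

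The bounds are uniform in $\varepsilon$, and (V) also bounds $\partial_tf$. By Arzelà–Ascoli, a subsequence converges locally uniformly. By the weighted bounds, the densities converge in $L^1$ and stay bounded, so the fields converge. The limit $f$ is a classical solution of (V) satisfying (1), with $E\in L^\infty_{\rm loc}(\mathbb R_+;W^{\sigma+1,\infty})$.

Let $\tilde f$ be any solution with the same initial datum, and let $\tilde E$ be its field. Differentiating $f$ along the flow of $\tilde f$ gives

$$\|f(t)-\tilde f(t)\|_{L^1}\le\int_0^t\|(\tilde E-E)\cdot\nabla_\xi f\|_{L^1}\,ds\le\int_0^t\Big\||\nabla K|*\!\int|\nabla_\xi f|\,d\xi\Big\|_\infty\|f-\tilde f\|_{L^1}\,ds .$$

The coefficient is bounded, because $\nabla K\in L^1+L^\infty$ and $\int|\nabla_\xi f|\,d\xi$ is bounded in $L^1\cap L^\infty$. Hence $\tilde f=f$, which proves (1). ∎
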